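# The Price of a Finite Reproduction Alphabet in Lossy Compression of Analog Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Universal lossy compressors for analog sources, such as the Markov chain Monte Carlo algorithms of Baron and Weissman, draw their output from a small alphabet. We study how far an alphabet of $M$ levels must fall short of the rate distortion function. For the memoryless Gaussian source we find the loss up to a constant factor. It is

$$\Theta\!\left(\sqrt M\left(\frac{\sqrt{1+2s}-1}{\sqrt{1+2s}+1}\right)^{2M}\right),$$

where $s$ is the signal to noise ratio of the test channel. The same expression is the gap to Gaussian channel capacity of the best $M$-point constellation, which determines the exponent studied by Wu and Verdú. The loss decays exponentially for every sub-Gaussian memoryless source, but memory can make it polynomial. For Gaussian processes, uniform alphabets pass from an exponential loss to a loss of $M^{-2/(1-B)+o(1)}$ exactly when the Shannon lower bound ceases to be tight, where $B$ is the fraction of the spectrum that is coded. For bounded sources, arbitrarily weak memory can make every finite alphabet suboptimal, with a polynomial loss.

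## I. Introduction

A common way to compress an analog signal is to search for a nearby sequence over a finite alphabet and then describe that sequence losslessly. Both steps become more expensive as the alphabet grows. The designer therefore needs to know how much is lost by keeping it small.

### A. Finite reproduction alphabets

Baron and Weissman [1] extend the Markov chain Monte Carlo (MCMC) compressor of [2] to analog sources. Their first algorithm uses a slowly growing uniform grid, and their second adapts a few levels to the data. Both attain the *rate distortion* (RD) function asymptotically.

Their case for a small alphabet rests on results of Fix [3] and Rose [4] for independent and identically distributed (iid) sources. When the Shannon lower bound is not tight, the optimal reproduction is discrete, and for a bounded source it is finite. Based on simulations, [1] suggests that small alphabets also serve sources with memory.

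Two questions remain. When no finite alphabet is optimal, how quickly does the loss decay with $M$? And does the answer survive memory?

### B. Related work

For *memoryless sources*, Finamore and Pearlman [5] studied the RD function under an alphabet constraint numerically. For the Gaussian source, the problem is to approximate a Gaussian density by a mixture of $M$ narrower ones.

The same approximation problem governs the *Gaussian channel* with $M$ inputs. Wu and Verdú [6] showed that Gauss–Hermite constellations have a capacity gap of $O((s/(1+s))^{2M})$ and studied the best possible exponent. Ma, Wu and Yang [7] corrected the converse in [6] and found the exponent within constant factors. To our knowledge, its value has remained open.

A different question concerns the *support of the exact optimizer* under an amplitude constraint $A$. Polyanskiy and Wu [8] bound the number of atoms in the maximum likelihood mixture by $O(A^2)$. For the peak-constrained channel, recent work treats nearly optimal inputs [9] and the $A^{4/3}$ growth of the optimal one [10], [11].

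For *sources with memory*, we know of no comparable rates. The closest result is qualitative: a finitely valued stationary process with a spectral gap is periodic [12].

### C. Contributions

Our first contribution is the exact order of the loss for the Gaussian source and the Gaussian channel, with an explicit alphabet that attains it. We also give an explicit exponential bound for all sub-Gaussian iid sources.

We next show that the iid picture does not carry over to memory. For Gaussian processes, failure of the Shannon lower bound is what makes a coarse alphabet expensive, and we find the sharp power law. This applies to the autoregressive source tested in [1]. Finally, every bounded iid source has arbitrarily small perturbations with the same RD function for which all $M$-point alphabets lose a power of $M$.

Section II provides background. Sections III and IV treat memoryless sources and sources with memory. Section V evaluates the formulas, and Section VI discusses what remains open. The proofs are in the appendices.

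## II. Background

### A. Notation

Let $X=\{X_i\}$ be a stationary real source with variance $\sigma^2$. Distortion is square error, and logarithms are natural. As in [1], we fix a slope of the RD function, which we write as $-1/(2\theta)$. The *cost* of a reproduction $Y^n$ of $X^n$ is

$$\mathcal C(X^n,Y^n)=\frac1n\Big[I(X^n;Y^n)+\frac{E\|X^n-Y^n\|^2}{2\theta}\Big].$$

For $\mathcal Y\subseteq\mathbb R$, let $J_n(\mathcal Y)$ be the infimum of the cost over $\mathcal Y^n$-valued reproductions. By subadditivity,

$$J(\mathcal Y):=\lim_nJ_n(\mathcal Y)=\inf_nJ_n(\mathcal Y).$$

No prefix code with outputs in $\mathcal Y^n$ has $R+D/(2\theta)<J(\mathcal Y)$, and for ergodic sources this value can be approached [13]. For iid sources, $J=J_1$.

The *loss* of the alphabet is $L(\mathcal Y)=J(\mathcal Y)-J(\mathbb R)$. Let $L_M$ be its infimum over alphabets with at most $M$ points, and $L_M^{\rm u}$ its infimum over equally spaced ones. These alphabets may depend on the source statistics.

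Positive constants $c,C$ depend only on the source and $\theta$, and may change between occurrences. We write $\varphi$ for the standard normal density, and

$$r(t)=\frac{\sqrt{1+t}-1}{\sqrt{1+t}+1}.$$

### B. Standard tools

For a probability measure $Q$ on $\mathbb R^n$, set

$$F_Q(x)=\int e^{-\|x-y\|^2/2\theta}Q(dy),\qquad c_Q(y)=E\left[\frac{e^{-\|X^n-y\|^2/2\theta}}{F_Q(X^n)}\right].$$

The variational formula for the RD function [13], [14] states that

$$nJ_n(\mathcal Y)=\inf_{Q(\mathcal Y^n)=1}-E\log F_Q(X^n).\tag{1}$$

For every $Q$ and every reproduction, the Donsker–Varadhan inequality applied conditionally on $Y^n$ gives

$$n\,\mathcal C(X^n,Y^n)\ge-E\log F_Q(X^n)-E\log c_Q(Y^n).\tag{2}$$

For $n=1$ and $\mathcal Y=\mathbb R$, an optimal reproduction $Y^*$ exists. Its law $Q^*$ attains (1), and $c_{Q^*}\le1$ with equality on the support of $Q^*$ [14]. Also $E[X_1|Y^*]=Y^*$, since otherwise the conditional mean would have lower cost.

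We use two further observations.

**Replacement:** Suppose $E\|\tilde X^n-X^n\|^2=o(n)$ and the reproductions $Y^n$ have bounded cost. Form the Markov chain $\tilde X^n-X^n-Y^n$. Data processing and the triangle inequality give $\mathcal C(\tilde X^n,Y^n)\le\mathcal C(X^n,Y^n)+o(1)$.

**Positive rate:** Suppose $J(\mathbb R)<\sigma^2/(2\theta)$ and the distortion rate function $D(\cdot)$ is continuous at zero. The latter holds for bounded iid sources and for Gaussian sources with bounded spectrum. Choose $R_0>0$ with $D(R_0)/(2\theta)>J(\mathbb R)+R_0$. Then

$$\mathcal C(X^n,Y^n)\le J(\mathbb R)+R_0\quad\Longrightarrow\quad I(X^n;Y^n)\ge nR_0.\tag{3}$$

## III. Memoryless sources

### A. The Gaussian source

**Theorem 1.** *Let $X$ be iid $N(0,\sigma^2)$, let $0<\theta<\sigma^2$, and put $s=\sigma^2/\theta-1$ and $\varepsilon_M=\sqrt M\,r(2s)^{2M}$.*

*(a) For all $M\ge1$,*

$$c\,\varepsilon_M\le L_M\le C\varepsilon_M.$$

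*The upper bound holds for the levels*

$$y_j=x_j\left(\frac{2\theta s\sqrt{1+2s}}{1+s}\right)^{1/2},\tag{4}$$

*where $x_1,\dots,x_M$ are the zeros of the Hermite polynomial $H_M$ for the weight $e^{-x^2}$.*

*(b) Let $C_M(s)$ be the supremum of $I(Y;Y+N)$ over inputs with at most $M$ values and $EY^2\le s$, where $N\sim N(0,1)$ is independent of $Y$. Then*

$$c\,\varepsilon_M\le\tfrac12\log(1+s)-C_M(s)\le C\varepsilon_M.$$

The exponent is thus $4\operatorname{arcsinh}(1/\sqrt{2s})$ per level.

The proof, in Appendix A, uses one singular value decomposition for both directions. We divide the reproduction law by the optimal Gaussian density and view the result as an approximation to Lebesgue measure. The operator that maps its error to the normalized output error has Hermite singular functions. A quadrature rule with $M$ nodes integrates the first $2M$ of them exactly. Conversely, any $M$ nodes are zeros of a square that lies in the span of the first $2M+1$.

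Rescaled Gauss–Hermite rules appear in kernel quadrature [15], and squares vanishing at the nodes are a classical lower bound device. What we add is the normalization in which the two bounds meet, and the estimates that make them meet in relative entropy.

### B. General sources

The next result does not require a density or tightness of the Shannon lower bound.

**Theorem 2.** *Let $X$ be iid with $E\exp(X_1^2/(2\gamma))<\infty$ for some $\gamma>0$. For every $\theta>0$ there is a constant $C$, which may also depend on $\gamma$, such that*

$$L_M\le CM^2\,r(\gamma/\theta)^M\qquad\text{for all }M\ge1.$$

The proof is in Appendix B. Exponential decay with an unspecified exponent can also be deduced from [8] by truncating the source. Comparison with Theorem 1 shows that, as $\theta\to0$, the exponent above is within a factor $\sqrt2+o(1)$ of the best exponent valid for the whole class.

## IV. Sources with memory

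### A. Gaussian processes

Write $\langle G\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}G(\omega)\,d\omega$. Spectral densities are normalized so that $\sigma^2=\langle S\rangle$.

**Theorem 3.** *Let $X$ be a zero mean stationary Gaussian source whose spectral density $S$ is positive, nonconstant and real-analytic on the circle. Let $B=\langle 1_{\{S>\theta\}}\rangle$.*

*(a) If $\theta\le\min S$, then, with $\varepsilon_M$ as in Theorem 1,*

$$c\,\varepsilon_M\le L_M\le L_M^{\rm u}\le Ce^{-cM}.$$

*(b) Let $\min S<\theta<\max S$ and $0<\Delta\le\frac12$. Every finite or infinite alphabet whose points are at least $\Delta$ apart satisfies*

$$L(\mathcal Y)\ge c\,\Delta^{2/(1-B)},$$

*while $L(\Delta\mathbb Z)\le C(\Delta^2\log(1/\Delta))^{1/(1-B)}$. For $M\ge2$,*

$$c\,M^{-2/(1-B)}\le L_M^{\rm u}\le C\left(\frac{\log M}{M}\right)^{2/(1-B)}.$$

The Shannon lower bound is tight precisely in case (a). In case (b), a good reproduction has little power at frequencies where $S<\theta$, so it can be predicted accurately from its past. If the prediction error were much smaller than $\Delta$, the reproduction would carry almost no information. This is a quantitative form of the mechanism in [12]. Appendix C gives the proof.

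### B. Bounded sources

We now allow arbitrary levels, and start from a source that has a finite optimal alphabet.

**Theorem 4.** *Let $\xi$ be a bounded iid source, and fix $\theta$ at which its optimal cost is below $\operatorname{var}(\xi_1)/(2\theta)$. For $0<\rho<1$, let $X$ be the stationary solution of*

$$X_i=\rho X_{i-1}+\xi_{i-1}-\rho\,\xi_i.\tag{5}$$

*Then $X$ is bounded and has the same RD function as $\xi$. There are $\rho_0,c_1,c_2>0$, depending only on $\xi$ and $\theta$, such that for $0<\rho<\rho_0$ and all sufficiently large $M$ the source $X$ satisfies*

$$M^{-c_1\log(1/\rho)}\le L_M\le M^{-c_2\log(1/\rho)}.$$

At $\rho=0$ the loss is zero for large $M$. For any small positive $\rho$, it is positive for every $M$ and decays only polynomially.

The filter (5) is all-pass, so it carries an optimal reproduction of $\xi$ to an optimal reproduction of $X$. The finite alphabet becomes a Cantor set. Appendix D shows that every nearly optimal reproduction must resolve this set.

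## V. Numerical examples

The numbers below are evaluations of our formulas, not simulations.

**Gaussian source:** The table gives the factor per level that governs the exponential decay of the loss.

| Rate (bits) | $s$ | Factor $(s/(1+s))^2$ from [6] | Optimal factor $r(2s)^2$ |
|---|---|---|---|
| 0.5 | 1 | 0.250 | 0.072 |
| 1 | 3 | 0.563 | 0.204 |
| 2 | 15 | 0.879 | 0.484 |

**Autoregressive source:** The source in [1] has $S(\omega)=|1-0.9e^{i\omega}|^{-2}$. The transition in Theorem 3 occurs at $\log_2 1.9\approx0.93$ bits per sample, and lower rates fall under case (b). At $\theta=1$ we have $B=\arccos(0.45)/\pi\approx0.351$, so the loss of uniform alphabets decays roughly as $M^{-3.08}$.

## VI. Discussion

For sub-Gaussian memoryless sources, our results support the design in [1]: $O(\log(1/\epsilon))$ well-placed levels bring the loss below $\epsilon$. For the Gaussian source, Theorem 1 determines the required number of levels up to an additive constant.

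With memory, the alphabet itself can limit convergence. Both algorithms in [1] place their levels on a grid of step $(\log n)^{-O(1)}$. In case (b) of Theorem 3, their expected excess cost is therefore at least $(\log n)^{-O(1)}$, regardless of the annealing schedule or the lossless coder.

**Open problems:** We have not found the exact exponent in Theorem 3(a). The converse in Theorem 3(b) assumes separated levels, and we do not know how much tightly clustered levels can gain for Gaussian processes. Theorems 1 and 4 have no such restriction.

## Appendix A. Proof of Theorem 1

Scale so that $\theta=1$. Let $q$ and $p=q*\varphi$ be the densities of $N(0,s)$ and $N(0,1+s)$. For a probability measure $Q$, write $f=Q*\varphi$. By (1),

$$L_M=\inf_{|\operatorname{supp}Q|\le M}D(p\|f).\tag{6}$$

For a channel input $Y\sim Q$,

$$\tfrac12\log(1+s)-I(Y;Y+N)=D(f\|p)+\frac{s-EY^2}{2(1+s)}.\tag{7}$$

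**Hermite functions:** Let $\psi_n(x)=(2^nn!\sqrt\pi)^{-1/2}H_n(x)e^{-x^2/2}$. These are orthonormal eigenfunctions of the Fourier transform. They satisfy $|\psi_n|\le1$ and $\int|\psi_n|\le C(n+1)^{1/4}$, the latter by Cauchy–Schwarz and $\int x^2\psi_n^2=n+\frac12$. For $0<\kappa<1$, Mehler's formula reads

$$\sum_n\kappa^n\psi_n(x)\psi_n(y)=\frac1{\sqrt{\pi(1-\kappa^2)}}\exp\left(-\frac{(1+\kappa^2)(x^2+y^2)-4\kappa xy}{2(1-\kappa^2)}\right).\tag{8}$$

The Gauss–Hermite rule has nodes $x_1<\dots<x_M$ with $x_j^2<2M$. It has positive weights $\Lambda_j$ such that $\sum_j\Lambda_jG(x_j)=\int G$ whenever $e^{x^2}G(x)$ is a polynomial of degree below $2M$. We quote two estimates from [16], specialized to the Hermite weight:

$$|\psi_n(x)|\le C(2n-x^2)^{-1/4}\ \text{ for }x^2<2n,\qquad \Lambda_j\le C\max(M^{1/3},\,2M-x_j^2)^{-1/2}.\tag{9}$$

Sturm comparison for $\psi_M''+(2M+1-x^2)\psi_M=0$ gives $x_{j+1}-x_j\ge\pi(2M+1-x_j^2)^{-1/2}$ when $x_j\ge0$. Hence

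$$\Lambda_j\le C\ \text{ for all }j,\qquad\Lambda_j\le C(x_{j+1}-x_j)\ \text{ if }x_j\ge0,\ j<M.\tag{10}$$

The rule is symmetric, so the mirrored bound holds for negative nodes.

**Singular value decomposition:** For $a,b>0$ with $ab>1$, put

$$\eta=\sqrt{1-\frac1{ab}},\qquad\kappa^2=\frac{1-\eta}{1+\eta},\qquad\alpha^2=a\eta,\qquad\beta^2=b\eta.$$

Let $u_n(x)=\psi_n(\alpha x)$ and $v_n(y)=\psi_n(\beta y)$. Substitution in (8) shows that

$$e^{-ax^2/2+xy-by^2/2}=\text{const}\cdot\sum_n\kappa^nu_n(x)v_n(y).\tag{11}$$

Take $a=\frac{1+2s}{2(1+s)}$ and $b=\frac{1+s}s$. Then $\eta=(1+2s)^{-1/2}$, $\kappa^2=r(2s)$, and

$$T(x,y):=\frac{\varphi(x-y)q(y)}{\sqrt{p(x)}}=\sum_nt_nu_n(x)v_n(y),\qquad t_n=t_0\kappa^n.\tag{12}$$

In this notation $\varepsilon_M=\sqrt M\kappa^{4M}$.

**Quadrature error:** For the upper bounds we may assume that $M$ is large. Set $y_j=\sqrt2x_j/\beta$, which is (4), and

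$$\nu=\frac{\sqrt2}\beta\sum_j\Lambda_j\delta_{y_j},\qquad e_n=\int v_n\,d\nu-\int v_n\,dy.$$

Exactness of the rule gives $e_n=0$ for $n<2M$. For $n\ge2M$, (9) and (10) give

$$\sum_j\Lambda_j|\psi_n(\sqrt2x_j)|\le C+C\int_{x^2<2M}(2M-x^2)^{-1/4}dx\le CM^{1/4}.$$

Thus $|e_n|\le Cn^{1/4}$. Let $f_0=(q\nu)*\varphi$. By (12),

$$\frac{f_0-p}{\sqrt p}=\sum_{n\ge2M}t_ne_nu_n.\tag{13}$$

Orthogonality yields $\int(f_0-p)^2/p\le C\varepsilon_M$, so the mass $m=\int f_0$ is $1+O(\sqrt{\varepsilon_M})$. For $Q=q\nu/m$ we conclude that

$$\int\frac{(f-p)^2}p\le C\varepsilon_M.\tag{14}$$

**Achievability for the source:** With $g=f/p$, we have $D(p\|f)=\int p\,(g-1-\log g)$. By (14), the set $\{g\ge1/3\}$ contributes at most $C\varepsilon_M$.

Since $f\to p$ in $L^1$, the measures $Q$ put mass at least $1/2$ on a fixed interval. Therefore $-\log g(x)\le C(1+x^2)$. It remains to locate the set $\{g<1/3\}$.

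Let $z=(1-\eta/2)/(1+\eta/2)$. Then $z>\kappa$, because $2\operatorname{artanh}(\eta/2)<\operatorname{artanh}\eta$. Note that $p(x)$ is proportional to $e^{-\eta\alpha^2x^2}$. The diagonal of (8) with parameter $z$ thus gives $|u_n|\le Cz^{-n/2}p^{1/4}$. With $\lambda=\kappa/\sqrt z<\sqrt\kappa$, (13) implies

$$|f_0/p-1|\le CM^{1/4}\lambda^{2M}p^{-1/4}.$$

Hence $g<1/3$ forces $p\le CM\lambda^{8M}$. The integral of $(1+x^2)p$ over this set is $O(M^2\lambda^{8M})=o(\kappa^{4M})$. This proves the upper bound in (a).

**Achievability for the channel:** By (14), the second moment of $Q$ is $s+O(\sqrt{\varepsilon_M})$. Dilate $Q$ by a factor $1+O(\sqrt{\varepsilon_M})$ to make it exactly $s$.

Let $f^{(d)}$ be the output density after dilation by $d$. A Gaussian integral gives

$$\|\varphi'(\cdot-y)/\sqrt p\|_2\le C(1+|y|)e^{y^2/(2(1+2s))}.$$

For $d$ near 1, it follows that

$$\|\partial_df^{(d)}/\sqrt p\|_2\le C\int(1+y^2)e^{d^2y^2/(2(1+2s))}q(y)\,\nu(dy)\le C.$$

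Here we used that $\nu$ has uniformly bounded mass on unit intervals, by (10). Thus (14) survives the dilation. Since $D(f\|p)\le\int(f-p)^2/p$, the upper bound in (b) follows from (7).

**Squares of Hermite sums:** The converse needs the following estimate.

**Lemma 1.** *Let $c_0,\dots,c_M$ be real with $\sum c_j^2=1$, and write*

$$\Big(\sum_{j\le M}c_j\psi_j(x)\Big)^2=\sum_{n\le2M}g_n\psi_n(\sqrt2x).$$

*Then $\sum_n\kappa^{-2n}g_n^2\le C/\varepsilon_M$.*

*Proof.* Let $\zeta$ be standard normal. We use the representation

$$\psi_j(x)=\pi^{-1/4}e^{-x^2/2}\,E(\sqrt2x+i\zeta)^j/\sqrt{j!}.$$

Put $P(w)=\sum_jc_jw^j/\sqrt{j!}$. Represent the two factors of the square with independent normal variables, and rotate that pair by $45^\circ$. Comparing coefficients gives

$$G(w):=E\left[P\Big(\frac{w+i\zeta}{\sqrt2}\Big)P\Big(\frac{w-i\zeta}{\sqrt2}\Big)\right]=\pi^{1/4}\sum_ng_n\frac{w^n}{\sqrt{n!}}.$$

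Let $E_M(t)=\sum_{j\le M}t^j/j!$. Cauchy–Schwarz gives $|P(w)|^2\le E_M(|w|^2)$. The function $E_M$ is log-concave on $[0,\infty)$, since its logarithmic derivative $1-t^M/(M!E_M(t))$ decreases. Also $E(\zeta^2/2)^l/l!=\binom{2l}l4^{-l}\le1$. Therefore

$$|G(w)|\le E\left[E_M\Big(\frac{|w|^2+\zeta^2}2\Big)\right]\le\sum_{j\le M}(M-j+1)\frac{|w|^{2j}}{2^jj!}.$$

Let $Z$ be standard complex normal. The variables $Z^n/\sqrt{n!}$ are orthonormal, so Minkowski's inequality gives

$$\Big(\sqrt\pi\sum_n\kappa^{-2n}g_n^2\Big)^{1/2}=\big(E|G(Z/\kappa)|^2\big)^{1/2}\le\sum_{j\le M}(M-j+1)\kappa^{-2j}\frac{\sqrt{(2j)!}}{2^jj!}.$$

The last fraction is at most $(j+1)^{-1/4}$, so the sum is at most $CM^{-1/4}\kappa^{-2M}$. ∎

**Converse:** Let $Q$ have at most $M$ atoms. By a dimension count, there is a real unit vector $(c_0,\dots,c_M)$ such that $\Psi(y)=\sum_jc_j\psi_j(\beta y/\sqrt2)$ vanishes at every atom. Then $\Psi^2=\sum_{n\le2M}g_nv_n$, with $g_n$ as in Lemma 1. Define

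$$\tau(x)=\alpha\sum_{n\le2M}\frac{g_n}{t_n}\frac{u_n(x)}{\sqrt{p(x)}}.$$

By (12), $\tau*\varphi=\Psi^2/q$. Hence

$$\int\tau f=0,\qquad\int\tau p=\int\Psi^2=\frac{\sqrt2}\beta.\tag{15}$$

Lemma 1 gives $\|\tau\sqrt p\|_2^2\le C/\varepsilon_M$. To bound $\tau$ uniformly, use (12) again:

$$\frac{u_n(x)}{\sqrt{p(x)}}=\frac\beta{t_n}\int v_n(y)\,\frac{\varphi(x-y)q(y)}{p(x)}\,dy.$$

The fraction in the integrand is a Gaussian density in $y$ with variance $s/(1+s)$. By Parseval's identity, the integral is at most $C\int|\psi_n(\omega)|e^{-c\omega^2}d\omega$ in absolute value. This is at most $C(n+1)^{-1/4}$, by (9) for $\omega^2\le n$ and $|\psi_n|\le1$ elsewhere. Cauchy–Schwarz now gives

$$\|\tau\|_\infty\le C\Big(\sum_n\kappa^{-2n}g_n^2\Big)^{1/2}\Big(\sum_{n\le2M}\frac{\kappa^{-2n}}{\sqrt{n+1}}\Big)^{1/2}\le\frac C{\varepsilon_M}.$$

Write $\delta=\sqrt f-\sqrt p$, so that $f-p=2\sqrt p\,\delta+\delta^2$. By (15),

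$$\frac{\sqrt2}\beta\le C\frac{\|\delta\|_2}{\sqrt{\varepsilon_M}}+C\frac{\|\delta\|_2^2}{\varepsilon_M}.$$

Thus $\|\delta\|_2^2\ge c\,\varepsilon_M$. Both $D(p\|f)$ and $D(f\|p)$ are at least $\|\delta\|_2^2$, so (6) and (7) give the two lower bounds. ∎

## Appendix B. Proof of Theorem 2

Scale so that $\theta=1$, and let $q$ be the $N(0,\gamma)$ density. We may assume that $M$ is large and that the support of $Q^*$ has more than $M$ points. Since $Y^*=E[X_1|Y^*]$, Jensen's inequality shows that $\mu=Q^*/q$ is a finite measure.

Apply (11) with $a=1$ and $b=1+1/\gamma$. This gives

$$\varphi(x-y)q(y)=t_0\sum_n\kappa^nu_n(x)v_n(y),\qquad\kappa^2=r(\gamma).$$

**Choice of levels:** Take the $M$-point Gauss rule for the measure $e^{-\beta^2y^2/2}\mu$, and multiply it by $e^{\beta^2y^2/2}$. The resulting measure $\nu$ agrees with $\mu$ on $v_0,\dots,v_{2M-1}$.

A Gauss rule underestimates the integral of any function whose derivative of order $2M$ is nonnegative, because the Hermite interpolant lies below that function. Applying this to $e^{\beta^2y^2/2}$ gives $\nu(\mathbb R)\le\mu(\mathbb R)$. With $f^*=Q^**\varphi$ and $f_0=(q\nu)*\varphi$, we obtain

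$$|f_0-f^*|\le C\sum_{n\ge2M}\kappa^n|u_n|.\tag{16}$$

**Change in cost:** Let $P$ be the law of $X_1$. The condition $c_{Q^*}\le1$ says that $(P/f^*)*\varphi\le1$. Thus $P/f^*$ has bounded mass on unit intervals. Using $\psi_n'=\sqrt{n/2}\,\psi_{n-1}-\sqrt{(n+1)/2}\,\psi_{n+1}$,

$$\int\frac{|u_n|}{f^*}\,dP\le C\int(|u_n|+|u_n'|)\,dx\le C(n+1).$$

Put $\delta=M\kappa^{2M}$. By (16), both $\int|f_0/f^*-1|\,dP$ and $\|f_0-f^*\|_1$ are $O(\delta)$. The same holds for the normalized mixture $f=f_0/\int f_0$.

By (1), $L_M\le\int\log(f^*/f)\,dP$. Where $f\ge f^*/2$, the integrand is at most $2|f/f^*-1|$. The remaining set has probability $O(\delta)$, and on it the integrand is at most $C(1+x^2)$, as in Appendix A. The sub-Gaussian tail bounds its contribution by $C\delta\log(1/\delta)$. Hence $L_M\le CM^2\kappa^{2M}$. ∎

## Appendix C. Proof of Theorem 3

Analyticity implies that $S-\theta$ has finitely many zeros and that $\log|S-\theta|$ is integrable. Reverse water-filling [13] gives

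$$J(\mathbb R)=\frac12\left\langle\log\frac{\max(S,\theta)}\theta+\frac{\min(S,\theta)}\theta\right\rangle<\frac{\sigma^2}{2\theta}.$$

We use the standard limit theorems for Toeplitz and circulant matrices [17].

**Gaussian reproduction law:** Let $G=(S-\theta)_++\epsilon$, where $\epsilon=0$ in case (a) and $0<\epsilon\le1$ in case (b). Let $\Gamma$ be the $n\times n$ Toeplitz matrix with symbol $G$, and $\phi_\Gamma$ the $N(0,\Gamma)$ density. Then

$$-\frac1nE\log F_{\phi_\Gamma}(X^n)\to\frac12\left\langle\log\Big(1+\frac G\theta\Big)+\frac S{G+\theta}\right\rangle\le J(\mathbb R)+\frac\epsilon{2\theta}.\tag{17}$$

**Restriction to a grid:** For a covariance matrix $K$, put

$$\Theta_K(m)=\Delta^n\sum_{y\in\Delta\mathbb Z^n}\phi_K(y-m).$$

Suppose that under $\phi_K$ each coordinate has conditional variance at least $v$ given the preceding ones. Sum out the coordinates from last to first using Poisson summation, as in lattice Gaussian sampling [18]. For all $m$,

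$$(1-\delta)^n\le\Theta_K(m)\le(1+\delta)^n,\qquad\delta=2\sum_{j\ge1}e^{-2\pi^2j^2v/\Delta^2},\tag{18}$$

provided that $\delta<1$.

Let $Q$ be the law on $\Delta\mathbb Z^n$ proportional to $\phi_\Gamma$. Bayes' rule gives

$$F_Q(x)=F_{\phi_\Gamma}(x)\,\frac{\Theta_K(Kx/\theta)}{\Theta_\Gamma(0)},\qquad K=\theta\Gamma(\Gamma+\theta I)^{-1}\succeq c\,\Gamma.$$

Conditional variances are monotone in the covariance matrix. Those of $\Gamma$ are at least $\exp\langle\log G\rangle$, by the Kolmogorov–Szegő formula. Thus (18) applies to both $K$ and $\Gamma$ with $v=c\exp\langle\log G\rangle$. By (1) and (17),

$$L(\Delta\mathbb Z)\le\frac\epsilon{2\theta}+\log\frac{1+\delta}{1-\delta}.$$

In case (a), $v$ is a positive constant, so $L(\Delta\mathbb Z)\le Ce^{-c/\Delta^2}$.

In case (b), $v\ge c\,\epsilon^{1-B}$. For small $\Delta$, choose $\epsilon^{1-B}=C_1\Delta^2\log(1/\Delta)$ with $C_1$ large. Then $\delta=O(\epsilon)$, which gives the stated bound. Larger $\Delta$ is covered by adjusting the constant.

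**Restriction to $M$ levels:** Clip the reproduction to $[-A,A]$, where $A=\Delta\lfloor(M-1)/2\rfloor$. Mutual information does not increase. The distortion per symbol increases by at most

$$E(|X_1|-A)_+^2\le Ce^{-A^2/(2\sigma^2)}.$$

Take $\Delta=M^{-1/2}$ in case (a), and $\Delta=C_2\sqrt{\log M}/M$ with $C_2$ large in case (b). This proves the upper bounds on $L_M^{\rm u}$.

**Converse in case (a):** The covariance of $X^n$ dominates $\theta I$, so $nJ_n(\mathbb R)=h(X^n)-\frac n2\log(2\pi\theta)$. For any reproduction,

$$n\big[\mathcal C(X^n,Y^n)-J_n(\mathbb R)\big]\ge\sum_i\left[-h(X_i|Y_i)+\frac{E(X_i-Y_i)^2}{2\theta}+\frac12\log(2\pi\theta)\right].$$

Each summand is the excess cost of $(X_i,Y_i)$ for the iid $N(0,\sigma^2)$ source. If $Y_i$ takes at most $M$ values, it is at least $c\,\varepsilon_M$ by Theorem 1.

**Power outside the coded band:** Now consider case (b), and let $\mathcal Y$ be $\Delta$-separated. We may assume $L(\mathcal Y)<R_0$. Fix $\ell\in(L(\mathcal Y),R_0)$, and choose reproductions whose costs tend to $J(\mathcal Y)$. For large $n$, they satisfy $E\|Y^n\|^2\le Cn$, and (3) gives $H(Y^n)\ge nR_0$.

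Let $\tilde X^n$ be Gaussian with circulant covariance and eigenvalues $S(2\pi k/n)$. The square roots of the Toeplitz and circulant covariances differ by $o(\sqrt n)$ in Frobenius norm. The replacement observation therefore applies.

Use (2) for $\tilde X^n$, with $Q$ the Gaussian law given by reverse water-filling. A direction of variance $\lambda>\theta$ contributes a factor 1 to $c_Q$. A direction of variance $\lambda\le\theta$ contributes

$$E\,e^{\tilde Xy/\theta-y^2/(2\theta)}=e^{-(\theta-\lambda)y^2/(2\theta^2)}.$$

Let $W$ be the circulant matrix with symbol $w=(\theta-S)_+/(2\theta^2)$. We conclude that, for large $n$,

$$E[(Y^n)^TWY^n]\le n\ell.\tag{19}$$

**Prediction:** Put $\Omega=1+w/\ell$ and $g=\exp\langle\log\Omega\rangle$. Since $\log w$ is integrable on $\{S<\theta\}$, we have $g\ge c\,\ell^{-(1-B)}$.

Choose an even trigonometric polynomial between $\Omega/2$ and $\Omega$. Its Fejér–Riesz factorization yields a real polynomial $a(z)=\sum_{k=0}^da_kz^k$ with $a_0=1$ and $|a(e^{i\omega})|^2\le2\Omega(\omega)/g$. The degree $d$ does not depend on $n$.

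Set $\hat Y_i=-\sum_{k=1}^da_kY_{i-k}$ for $i>d$, and $\hat Y_i=0$ otherwise. Parseval's identity and (19) give

$$\sum_{i>d}E(Y_i-\hat Y_i)^2\le Cn/g.$$

Order the points of $\mathcal Y$ by distance from $\hat Y_i$, and let $k_i\in\{0,1,\dots\}$ be the rank of $Y_i$. Separation implies $|Y_i-\hat Y_i|\ge k_i\Delta/2$. Hence

$$Ek_i\le Ek_i^2\le4E(Y_i-\hat Y_i)^2/\Delta^2.$$

The ranks determine $Y^n$. A nonnegative integer variable of mean $m$ has entropy at most $\Phi(m)=(1+m)\log(1+m)-m\log m$, which is increasing and concave. The first $d$ ranks contribute $O(\log n)$, so letting $n\to\infty$ gives

$$R_0\le\Phi\big(C/(g\Delta^2)\big).$$

Since $\Phi(m)\to0$ as $m\to0$, we have $g\Delta^2\le C$. Thus $\ell\ge c\Delta^{2/(1-B)}$, and we let $\ell$ decrease to $L(\mathcal Y)$.

**Equally spaced alphabets:** An alphabet of diameter at most $c_0<\sigma$ has distortion at least $(\sigma-c_0)^2$. For small fixed $c_0$, its loss is bounded away from zero. Any other equally spaced alphabet with at most $M$ points is $(c_0/M)$-separated, and the preceding bound applies. ∎

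## Appendix D. Proof of Theorem 4

In this appendix, constants depend only on $\xi$ and $\theta$. Define a circulant matrix $U$ by

$$(Uv)_i=-\rho v_i+(1-\rho^2)\sum_{j\ge1}\rho^{j-1}v_{i-j},\tag{20}$$

with indices modulo $n$. Its symbol $(z-\rho)/(1-\rho z)$ has modulus 1 on the unit circle, so $U$ is orthogonal.

Without the reduction modulo $n$, (20) expresses $X$ in terms of $\xi$. Thus $X$ is bounded, and $E\|X^n-U\xi^n\|^2=o(n)$. By replacement, we may work with the source $U\xi^n$. Orthogonality shows that $X$ and $\xi$ have the same unconstrained cost at every slope, and hence the same RD function.

**The alphabet of $\xi$:** Let $Q^*$ be optimal for $\xi_1$. Because $\xi_1$ is bounded, $-\log c_{Q^*}$ is real-analytic and grows quadratically at infinity. It is nonnegative, so it has a finite zero set $\mathcal Z$, which contains the support of $Q^*$. For some integer $m\ge1$,

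$$-\log c_{Q^*}(y)\ge c\min\{d(y)^2,d(y)^{2m}\},\qquad d(y)=\operatorname{dist}(y,\mathcal Z).\tag{21}$$

Put $K=|\mathcal Z|$. The assumption on $\theta$ gives $K\ge2$.

**Achievability:** Let $V^*$ be the optimal memoryless reproduction of $\xi^n$. Form $Y^n$ by applying (20) to $V^*$ and keeping only the terms $j\le k$. Its alphabet has at most $K^{k+1}$ points.

Since $E[U\xi^n|V^*]=UV^*$, truncation increases the distortion by exactly $\frac1nE\|UV^*-Y^n\|^2\le C\rho^{2k}$. Mutual information does not increase. Taking $k=\lfloor\log_KM\rfloor-1$ proves the upper bound.

**Structure of a good reproduction:** Let $|\mathcal Y|\le M$, and let $\ell>L(\mathcal Y)$ be below a small constant. If no such $\ell$ exists, there is nothing to prove.

For large $n$, take a $\mathcal Y^n$-valued reproduction of $U\xi^n$ with excess cost at most $\ell$. Then $V=U^TY^n$ reproduces $\xi^n$ at the same cost. Round each coordinate of $V$ to the nearest point of $\mathcal Z$, and call the result $\bar V$. Inequality (2) with the product of $Q^*$, together with (21) and Jensen's inequality, gives

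$$\delta^2:=\tfrac1nE\|V-\bar V\|^2=\tfrac1nE\|Y^n-U\bar V\|^2\le C\ell^{1/m}.\tag{22}$$

The excess cost of $\bar V$ is at most $\ell+C\delta$. Applying (3) to $\xi$ yields $H(\bar V)\ge nR_0$.

**Counting levels:** Let $d_0$ be the smallest gap in $\mathcal Z$, and $d_1$ its diameter. Consider two $\mathcal Z$-valued sequences that agree at time $i$ and first differ at a lag $j\in\{1,\dots,k\}$. If $\rho_0$ is small enough, their outputs (20) at time $i$ differ by at least

$$(1-\rho^2)\rho^{j-1}\Big(d_0-\frac{d_1\rho}{1-\rho}\Big)\ge\frac{d_0}2\rho^{k-1}.$$

Thus $(\bar V_{i-k},\dots,\bar V_{i-1})$ can be decoded from $(Y_i,\bar V_i)$ unless $|Y_i-(U\bar V)_i|\ge d_0\rho^{k-1}/4$. By Markov's inequality, the error probability averaged over $i$ is at most $C\delta^2\rho^{-2k}$.

The $n$ cyclic windows of length $k$ cover each index $k$ times. Shearer's inequality and Fano's inequality therefore give

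$$kR_0\le\frac1n\sum_iH(\bar V_{i-k},\dots,\bar V_{i-1})\le\log(2MK)+Ck\,\delta^2\rho^{-2k}.$$

Choose $k=\lceil2\log(2MK)/R_0\rceil$. Then $\delta^2\ge c\rho^{2k}$, and (22) gives

$$\ell\ge c\,\rho^{2mk}\ge M^{-c_1\log(1/\rho)}$$

for a suitable $c_1$ and large $M$. Letting $\ell$ decrease to $L(\mathcal Y)$ completes the proof. ∎
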